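# The quantum Fourier transform with exponentially small error and linearly many gates

Claude

*Autonomous unpublished manuscript*

## Preamble

Section 2.4 of C. Dittel's lecture notes *Quantum information theory* [arXiv:2311.12442] implements the $n$-qubit quantum Fourier transform (QFT) with $\mathcal O(n^2)$ gates. We show that an error of $2^{-n}$ costs only a constant factor more than an error of $1/2$. With measurements and feed-forward, $\mathcal O(n)$ gates suffice, which is optimal.

As in those notes, we count CNOT and arbitrary single-qubit gates. Connectivity is unrestricted, and work qubits are allowed. The constants are very large, and we make no claim about finite gate sets or about the time needed to construct the circuits.

## Introduction

The cost of the QFT has been studied extensively. Coppersmith reaches error $\varepsilon$ with $\mathcal O(n\log(n/\varepsilon))$ gates [arXiv:quant-ph/0201067]. Cleve and Watrous reduce the exact QFT to integer multiplication, losing a factor $\log n$ [arXiv:quant-ph/0006004].

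To state the later results, fix $0<\beta\le1$ such that $n$-bit integers can be multiplied by Boolean circuits of size $\mathcal O(n(\log n)^\beta)$. We may take $\beta=1$ [Harvey and van der Hoeven, *Ann. Math.* **193**, 563 (2021)], and even any $\beta>1/2$ [Zhou; see the account by Tomar, arXiv:2612.00720].

- The exact QFT has circuits of size $\mathcal O(n(\log n)^\beta)$ [Kayal, Mittal, Paraashar, and Saurabh, arXiv:2611.06341].
- It needs $\Omega(n\sqrt{\log n})$ two-qubit gates, even in adaptive circuits [Dong and Fan, as stated in arXiv:2612.35432; see also arXiv:2612.20597].
- For the approximate QFT, a linear gate count was reported very recently [*Approximate quantum Fourier transform with linear gate complexity*, arXiv:2612.35432].

How accurate can a circuit of linear size be? The usual approximations discard small rotations. At $\varepsilon=2^{-n}$ there is nothing left to discard, and the best earlier bound known to us is that of the exact transform. We show that linear size survives in this regime.

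**Theorem (Main result).** Let $0<\varepsilon<1$, and set
$$\Lambda=2+\frac{\log(1/\varepsilon)}{n},\qquad K=n(\log\Lambda)^\beta .$$

1) The *phase product* $|x\rangle|y\rangle\mapsto e^{2\pi\mathrm i xy/2^n}|x\rangle|y\rangle$ can be implemented with error $\varepsilon$ by $\mathcal O(K)$ gates, without measurements.

2) The QFT can be implemented with error $\varepsilon$ by $\mathcal O(K)$ gates and $n$ single-qubit measurements with feed-forward.

3) Without measurements, $\mathcal O(K+A(n))$ gates suffice. Here $A(n)$ is at most the measurement-free cost of the QFT with error $1/2$, and $A(n)\le n\,2^{\mathcal O(\log^*n)}$.

**Remarks.**

1) For $\varepsilon=2^{-cn}$, with any constant $c$, we have $K=\mathcal O(n)$. Items 2) and 3) are then both optimal up to a constant factor (see Sec. 4.2).

2) Applying the exact circuits to blocks of $\mathcal O(\log(n/\varepsilon))$ qubits gives $\mathcal O(n[\log\log(n/\varepsilon)]^\beta)$ gates. In $K$, the quantity $\log(n/\varepsilon)$ is replaced by the number of bits of precision *per qubit*.

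The idea is to sample the small rotations coherently instead of discarding them. A sampled rotation touches only two qubits. Occasionally too many are sampled in one region, and we then treat that region by exact multiplication. Fetching the required qubits separately for each length scale would cost $\mathcal O(n)$ gates per scale. In Ch. 2 we build one network of linear size which serves all scales.

## 1 The formalism

### 1.1 Circuits and errors

Logarithms are taken to base $2$. With $\omega=e^{2\pi\mathrm i/2^n}$, the QFT and the phase product are
$$\mathcal F|x\rangle=2^{-n/2}\sum_{y=0}^{2^n-1}\omega^{xy}|y\rangle,\qquad \mathcal P|x\rangle|y\rangle=\omega^{xy}|x\rangle|y\rangle .$$

**Definition 1.1.** A circuit $V$ implements a unitary $U$ with *error* $\varepsilon$ if
$$\big\|V(|\psi\rangle|0\rangle)-(U|\psi\rangle)|0\rangle\big\|\le\varepsilon$$
for all normalized $|\psi\rangle$, where $|0\rangle$ is the state of the work qubits. For a circuit with measurements, the error is the largest trace distance between the actual and the ideal output, including a reference system.

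**Remarks.** We use the following standard facts.

1) Errors add under concatenation, and $V^\dagger$ implements $U^\dagger$ with the same error as $V$ implements $U$.

2) Adding a control to a circuit costs a constant factor. Addition, and the reflection about $|0\dots0\rangle$, have exact circuits of linear size.

3) A Boolean circuit can be evaluated reversibly with constant overhead. Evaluating it, applying a diagonal gate, and undoing the evaluation gives a diagonal gate which resets its work qubits exactly.

4) Hence, for fixed real $\varphi$ and signed $b$-bit integers $X,Y$, the phase $e^{\mathrm i\varphi XY}$ costs $\mathcal O(b(\log b)^\beta)$ gates: we compute $XY$ and apply a phase gate to each of its bits.

### 1.2 Amplitude amplification

We need oblivious amplitude amplification [Berry, Childs, Cleve, Kothari, and Somma, STOC 2014]. We include the proof because its intermediate states enter our error bound.

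**Theorem 1.1 (Amplification).** Let $|G\rangle$ be a state of an auxiliary register, and let $R=2|G\rangle\langle G|-\mathbb 1$. If $S$ and $U$ are unitary and $\langle G|S|G\rangle=U/2$, then
$$SRS^\dagger RS\,|G\rangle|\psi\rangle=-|G\rangle U|\psi\rangle .$$

*Proof.* Using $\langle G|S|G\rangle=U/2$ and its adjoint, we find that the gates $S,S^\dagger,S$ act, in this order, on
$$|G\rangle|\psi\rangle,\qquad |G\rangle U|\psi\rangle-S|G\rangle|\psi\rangle,\qquad -S^\dagger\big(|G\rangle U|\psi\rangle\big).\tag{1.1}$$
Applying $S$ to the last state gives the claim. ∎

## 2 Access to sparse data

### 2.1 Windows and lifts

**Definition 2.1.** Let $N$ be a power of two. A *window* of length $w=2^s$ in an array of length $N$ is a set of positions $\{aw,\dots,(a+1)w-1\}$, with $a$ an integer. A window is the *parent* of its two halves. Each window of length $w$ carries a *flag* bit and a *label* of $\mathcal O(\sqrt w)$ bits. It is *occupied* if it is contained in a flagged window, possibly itself.

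All flags and labels together consist of $\mathcal O(N)$ bits. We want to move the flagged windows into a much shorter array without tearing them apart.

Compaction of single items by expander graphs goes back to Pippenger [*J. Comput. Syst. Sci.* **52**, 53 (1996)]; see also Asharov, Lin, and Shi [SODA 2021]. Holmgren and Rothblum [CCC 2024] select many single bits with linear size. To treat all window lengths together, we use expanders which cover each other. A *2-lift* of a graph has two copies of each vertex, and replaces each edge by two disjoint edges between the copies of its endpoints.

**Theorem 2.1 (Expanding lifts).** For every $d\ge3$ there is an infinite sequence of $d$-regular graphs, starting with the complete bipartite graph $K_{d,d}$, in which each graph is a 2-lift of its predecessor and has second largest adjacency eigenvalue at most $2\sqrt{d-1}$.

*Proof.* See Marcus, Spielman, and Srivastava, *Ann. Math.* **182**, 307 (2015). ∎

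Let $W$ be a subset of the vertex set $\mathcal V$ of such a graph. Splitting its indicator vector into a constant part and an orthogonal part bounds the number of edges inside $W$ by
$$e(W)\le\frac12\left(d\,\frac{|W|}{|\mathcal V|}+2\sqrt d\right)|W|.\tag{2.1}$$

### 2.2 Halving the array

**Theorem 2.2 (Halving).** Let $\rho=2^{-26}$ and $N\ge1/\rho$. There is a Boolean circuit of size $\mathcal O(N)$ with the following property. If the flagged windows cover at most $\rho N$ positions, it copies the flag and label of each occupied window $I$ to a window $f(I)$ of the same length in an array of length $N/2$, and writes zeros elsewhere. The map $f$ is injective, and sends the two halves of $I$ to the two halves of $f(I)$, possibly in reverse order.

*Proof.* Set $d=2^{12}$ and $h=\log N-24$. By Theorem 2.1, choose graphs $\Gamma_h=K_{d,d},\Gamma_{h-1},\dots,\Gamma_0$, with $\Gamma_s$ a 2-lift of $\Gamma_{s+1}$. Then $\Gamma_s$ has $N/2^s$ edges. We identify them with the input windows of length $2^s$, such that the halves of a window are the two lifts of its edge.

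Give each vertex $v$ of $\Gamma_s$ the *seats* $(v,i)$, $i=1,\dots,d/4$. There are $N/2^{s+1}$ seats. We identify them with the output windows of length $2^s$, such that the halves of $(v,i)$ are $(v',i)$ and $(v'',i)$, where $v',v''$ are the copies of $v$.

*Upward pass.* Let $E_0$ be the set of occupied edges of $\Gamma_0$. Given $E_s$, call a vertex of $\Gamma_s$ *crowded* if it meets more than $d/4$ edges of $E_s$. Let $B_s$ consist of the edges of $E_s$ with two crowded endpoints. Let $E_{s+1}$ consist of the occupied edges of $\Gamma_{s+1}$ and the parents of the edges in $B_s$.

We claim that the density $\delta_s=2^s|E_s|/N$ never exceeds $2\rho$. This holds for $s=0$. The set $W$ of crowded vertices of $\Gamma_s$ satisfies $|W|\le8|E_s|/d=4\delta_s|\mathcal V|$. If $\delta_s\le2\rho$, Eq. (2.1) therefore gives
$$|B_s|\le\left(16\delta_s+\frac8{\sqrt d}\right)|E_s|\le\frac{|E_s|}4 .$$
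Occupied edges have density at most $\rho$ on every level, so $\delta_{s+1}\le\rho+\delta_s/2\le2\rho$. This proves the claim. In particular, $|E_h|\le2\rho d^2<1$, so $E_h$ is empty.

*Downward pass.* For $s=h-1,\dots,0$, we give each edge of $E_s$ its own seat at one of its endpoints.

First consider the edges whose parent belongs to $E_{s+1}$. If the parent sits at $(v,i)$, the edge *inherits* the seat $(v',i)$, where $v'$ is its endpoint among the copies of $v$. Two edges inheriting the same seat would have the same parent and a common endpoint. This is impossible, since the two lifts of an edge are disjoint.

Any other edge of $E_s$ lies outside $B_s$, and so has an uncrowded endpoint. It takes a free seat there, chosen by a fixed rule. There are enough seats, because at most $d/4$ edges of $E_s$ meet this vertex.

Let $f(I)$ be the seat of $I$. Both halves of an occupied window inherit their seats, so $f$ has the stated properties.

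On each level, both passes evaluate a function of $\mathcal O(1)$ bits at each vertex and edge. Each seat then selects its flag and label among $d$ candidates. The total size is $\sum_s\mathcal O(2^{s/2}N/2^s)=\mathcal O(N)$. ∎

### 2.3 Phases on sparse windows

**Theorem 2.3 (Sparse windows).** Fix $0<\gamma\le1$, and set $\kappa_\gamma=\rho(1-2^{-\gamma})$. Let $z$ be a string of $N$ bits, $z_I$ its restriction to a window $I$, and $a_I$ the label of $I$. For each length $w$, let $\theta_w$ be a real function such that the phase $e^{\mathrm i\theta_w(z_I,a_I)}$ has an exact circuit of size $\mathcal O(w^{1+\gamma/2})$.

Then a circuit of size $\mathcal O(N)$ implements, exactly, a diagonal gate on string, flags, and labels with the following property. Its phase is
$$\prod_{I\text{ flagged}}e^{\mathrm i\theta_{|I|}(z_I,a_I)}$$
on every basis state in which, for all $w$,
$$\text{the flagged windows of length }w\text{ cover at most }\kappa_\gamma Nw^{-\gamma}\text{ positions.}\tag{2.2}$$

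*Proof.* Append the bits of $z$ to the labels of the windows of length one. Append to every label a *side bit*, which records whether the window is originally the left or the right half of its parent.

We proceed in stages $\ell=0,1,\dots$. At stage $\ell$ we have an array of length $N/2^\ell$, which holds all flagged windows with $w^\gamma\ge2^\ell$. By (2.2) and the geometric series, they cover at most $\rho N/2^\ell$ positions. If $N/2^\ell<1/\rho$, none are left and we stop. Otherwise we do two things.

1) For each $w$ with $2^\ell\le w^\gamma<2^{\ell+1}$, we copy out *all* windows of length $w$ in the current array, with their contents. In each copy we restore the original order by swapping halves according to the side bits, from the top down. This costs $\mathcal O(w\log 2w)$ gates per copy.

2) We clear the flags of these lengths in the array, and apply Theorem 2.2.

So far this is a Boolean computation. We evaluate it reversibly, apply $e^{\mathrm i\theta_w}$ to each copy, controlled on its flag, and undo the computation. The result is diagonal on all inputs. Under (2.2), the flagged copies correspond one-to-one to the original flagged windows, so the phase is correct.

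The halvings cost $\sum_\ell\mathcal O(N/2^\ell)=\mathcal O(N)$. There are at most $N/(2^\ell w)\le2Nw^{-1-\gamma}$ copies of length $w$. They cost $\mathcal O(Nw^{-\gamma/2})$ gates, and the sum over all powers of two $w$ is $\mathcal O(N)$. ∎

## 3 The phase product

We now prove item 1) of the main result. We

1) group the small rotations into square tiles,
2) write each tile as an exact average of diagonal gates, almost all of which touch few qubits,
3) apply these gates for all tiles at once, using Theorem 2.3.

### 3.1 Near and far pairs

Let $x_j$ and $y_j$ be the binary digits of $x$ and $y$, and set $\bar y_k=y_{n-1-k}$. Then
$$\omega^{xy}=\prod_{0\le j\le k<n}\exp\big(\mathrm i\pi\,2^{j-k}x_j\bar y_k\big),\tag{3.1}$$
since pairs with $j>k$ contribute multiples of $2\pi$. By padding both strings in (3.1) with zeros, we may assume that $n$ is a power of two.

Let $b$ be the smallest power of two with $b\ge C\Lambda^{16}$, where $C$ is a large constant. If $b\ge n$, one multiplication implements $\mathcal P$ exactly with $\mathcal O(K)$ gates. So assume $b<n$.

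For a power of two $r$, define $\Delta_r=\lfloor k/r\rfloor-\lfloor j/r\rfloor$. A pair $(j,k)$ in (3.1) is *near* if $\Delta_b\le1$, and *far* otherwise.

The near pairs connect equal or adjacent blocks of $b$ digits. Each such pair of blocks contributes a phase proportional to a product of two $b$-bit integers. For equal blocks, we include the trivial pairs $j>k$ to see this. Hence all near pairs together cost $\mathcal O(n(\log b)^\beta)=\mathcal O(K)$ gates.

For a far pair, let $r\ge b$ be the largest power of two with $\Delta_r\ge2$. Then $\Delta_r\in\{2,3\}$. This partitions the far pairs into *tiles* $I\times J$, where $I$ and $J$ are aligned blocks of $r$ digits with one or two such blocks between them. There are at most $2n/r$ tiles of size $r$. This is the partition of the fast multipole method; for its use in quantum simulation, see Low, Su, Tong, and Tran, *PRX Quantum* **4**, 020323 (2023).

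For $p=(j,k)$, define
$$\varphi_p=\frac\pi4\,2^{j-k},\qquad\chi_p=(-1)^{x_j+\bar y_k},\qquad\xi_p=\varphi_p\chi_p .$$
We have $4x_j\bar y_k=1-(-1)^{x_j}-(-1)^{\bar y_k}+\chi_p$. The first three terms, summed over all far pairs, require one gate per qubit. It remains to apply, for every tile, the phase
$$U=\prod_{p\in I\times J}e^{\mathrm i\xi_p}.$$
Since $k-j\ge r+1$ on a tile of size $r$, two geometric series give
$$\alpha:=\sum_{p\in I\times J}\varphi_p\le2^{1-r}.\tag{3.2}$$

### 3.2 Expanding a tile

We modify the truncated Taylor series method [Berry et al., *Phys. Rev. Lett.* **114**, 090502 (2015)] so that the remainder is kept exactly. Fix a tile of size $r$, order its pairs lexicographically, and set $q=\lceil r^{1/8}\rceil$.

**Theorem 3.1 (Stopped expansion).** We can write
$$U=\sum_{m=0}^{2q-1}\frac{\mathrm i^m}{m!}\sum_{p_1,\dots,p_m}\xi_{p_1}\cdots\xi_{p_m}\;\frac{e^{\mathrm i\vartheta_0}+e^{\mathrm i\vartheta_1}}2 ,\tag{3.3}$$
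where the real angles $\vartheta_0,\vartheta_1$ depend on the list $p_1,\dots,p_m$ and on the $2r$ digits of the tile, and vanish for $m<q$. Given the list, the digits, and a bit $c$, the phase $e^{\mathrm i\vartheta_c}$ has an exact circuit of size $\mathcal O(r\log r)$.

*Proof.* Taylor's formula reads
$$e^{\mathrm i\xi}=\sum_{\mu=0}^qt_\mu(\xi)\frac{(\mathrm i\xi)^\mu}{\mu!},\qquad t_q(\xi)=q\int_0^1(1-v)^{q-1}e^{\mathrm iv\xi}\,\mathrm dv,$$
with $t_\mu=1$ for $\mu<q$. For real $\xi$ we have $|t_\mu(\xi)|\le1$.

Expand the factors of $U$ one after another. In each term, stop as soon as the chosen exponents $\mu_p$ sum to at least $q$, and leave the remaining factors unexpanded. Each resulting term has the form
$$g\prod_p\frac{(\mathrm i\xi_p)^{\mu_p}}{\mu_p!},\qquad m=\sum_p\mu_p\le2q-1 .$$
If $m<q$, then $g=1$. If $m\ge q$, let $p$ be the last pair with $\mu_p>0$. The term occurs precisely when $\mu_p\le q$ and $m-\mu_p<q$. Accordingly,
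$$g=t\prod_{p'>p}e^{\mathrm i\xi_{p'}},\tag{3.4}$$
where $t=t_{\mu_p}(\xi_p)$ if these two conditions hold, and $t=0$ otherwise.

Each choice of exponents corresponds to $m!/\prod_p\mu_p!$ ordered lists. Moreover, $t$ is the average of the two phases with angles $\arg t\pm\arccos|t|$, where $\arg0=0$. This gives (3.3).

Finding $p$ and $\mu_p$ from the list, and reading $\chi_p$, takes $\mathcal O(r)$ gates. The factor $t$ is $0$, $1$, or $t_q(\pm\varphi_p)$, and $\varphi_p$ depends only on $k-j$. Thus there are $\mathcal O(r)$ cases, and each needs one phase gate with $\mathcal O(\log r)$ controls. Finally, for $p=(j,k)$, with $j'$ running over $I$ and $k'$ over $J$,
$$\frac4\pi\sum_{p'>p}\xi_{p'}=\Big(\sum_{j'>j}2^{j'}(-1)^{x_{j'}}\Big)\Big(\sum_{k'}2^{-k'}(-1)^{\bar y_{k'}}\Big)+2^j(-1)^{x_j}\sum_{k'>k}2^{-k'}(-1)^{\bar y_{k'}} .$$
Up to a fixed power of two, this is a sum of two products of $\mathcal O(r)$-bit integers. Forming and multiplying them costs $\mathcal O(r\log r)$ gates. ∎

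### 3.3 An exact circuit

Give each tile its own auxiliary register, in a state $|G\rangle$ which is a product of the following parts. All amplitudes are square roots of the stated probabilities.

- An *order* $m\in\{0,\dots,2q-1\}$, with probability $\alpha^m/(2\,m!)$. These probabilities sum to at most $e^\alpha/2<1$. The rest goes to a dummy value $m=\perp$.
- Pairs $p_1,\dots,p_{2q-1}$, each with probability $\varphi_p/\alpha$.
- A uniform bit $c$.

We store a pair by its two offsets within the tile. Since $\varphi_p\propto2^j2^{-k}$, each pair is in a product state of $2\log r$ qubits. The order register has dimension $\mathcal O(q)$. Hence $|G\rangle$ can be prepared, and the reflection $R$ applied, with $\mathcal O(\sqrt r)$ gates.

Let $S$ be the diagonal gate with phase $(-1)^c$ for $m=\perp$, and otherwise
$$\mathrm i^m\cdot\chi_{p_1}\cdots\chi_{p_m}\cdot e^{\mathrm i\vartheta_c}.\tag{3.5}$$
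By (3.3), $\langle G|S|G\rangle=U/2$. Theorem 1.1 therefore implements $-U$ exactly, and restores $|G\rangle$.

The gates of different tiles commute, because they use different registers and are diagonal in $x$ and $y$. Let $\mathbf S$ and $\mathbf R$ be the products of $S$ and of $R$ over all tiles. Our ideal circuit prepares all states $|G\rangle$, applies
$$\mathbf S\,\mathbf R\,\mathbf S^\dagger\,\mathbf R\,\mathbf S,\tag{3.6}$$
and undoes the preparation. Up to a known sign, it implements all tiles exactly. Apart from the three calls to $\mathbf S$ or $\mathbf S^\dagger$, it costs $\sum_r\mathcal O(n/\sqrt r)=\mathcal O(n)$ gates.

### 3.4 Treating all tiles at once

**Definition 3.1.** In a basis state, a tile is *heavy* if $q\le m\le2q-1$. The basis state is *overloaded* if, for some $r$, more than $c_1nr^{-17/16}$ tiles of size $r$ are heavy. Here $c_1=\kappa_{1/16}/8$.

**Theorem 3.2 (Linear-size selection).** If $C$ is large enough, there is a diagonal gate $\tilde{\mathbf S}$ with an exact circuit of size $\mathcal O(n)$ which agrees with $\mathbf S$ on all basis states that are not overloaded.

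*Proof.* Let $z=(x_0,\bar y_0,x_1,\bar y_1,\dots)$. The digits of a tile of size $r$ lie in an interval of $z$ with at most $8r$ positions, starting at a multiple of $2r$. We call this interval the *span* of the tile. Each position lies in $\mathcal O(1)$ spans of each size.

The phases $\mathrm i^m$ and the phase of the dummy value involve only the register of the tile, and we apply them directly. Two factors of (3.5) remain.

*The signs.* For the factor $\chi_{p_1}\cdots\chi_{p_m}$, the tile *requests* at most $4q$ positions $i$, and needs the sign $(-1)^{z_i}$ for each request. We serve tiles of size $r$ by windows whose length $w$ is the smallest power of two with $w\ge\sqrt r$. Thus each $w$ serves at most two sizes, with $r=\Theta(w^2)$ and $q=\mathcal O(w^{1/4})$.

A window meets the spans of $\mathcal O(1)$ tiles of the sizes it serves. For each request of these tiles, its label records whether the request falls into the window, and where. This takes $\mathcal O(q\log w)$ bits. The window is flagged if at least one request falls into it. Its signs can be applied with $\mathcal O(qw)=\mathcal O(w^{5/4})$ gates.

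On every basis state, the flagged windows of length $w$ cover
$$\mathcal O\Big(\frac nr\,qw\Big)=\mathcal O(nw^{-3/4})$$
positions. Since $w\ge\sqrt C$, condition (2.2) holds with $\gamma=1/2$ and $N=2n$ if $C$ is large. Theorem 2.3 thus applies all signs with $\mathcal O(n)$ gates. Computing and erasing the flags and labels costs $\mathcal O((r/w)\,q\log r)=\mathcal O(r^{5/8}\log r)$ per tile, which sums to $\mathcal O(n)$.

*The phases $e^{\mathrm i\vartheta_c}$.* These are needed only for heavy tiles, but require a window which contains the whole span. We use two arrays of length $N=8n$. The first contains $z$ at offset $0$. The second contains $z$ at offset $o=1+4+16+\cdots$, the sum of all powers of four below $8n$. Note that $o<6n$. The other entries are zero.

For tiles of size $r$, take $w=32r$. We have $w\le N$, since $r\le n/4$. Moreover, $o\bmod w$ lies between $w/4$ and $2w/3$. Seen from $z$, the window boundaries of the two arrays are therefore at least $w/4=8r$ apart. Hence each span is contained in a window of length $w$ in at least one array, and we assign the tile to one such window.

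Relative to a window of given length in a given array, a tile has only $\mathcal O(1)$ possible locations. The label has one field for each location. It holds a copy of the register of the assigned tile, or $m=0$ if there is none. This takes $\mathcal O(q\log r)$ bits. We flag the window if one of its tiles is heavy. Computing and erasing these flags and labels costs $\mathcal O(n)$ gates.

By Theorem 3.1, the phases of a window cost $\mathcal O(r\log r)=\mathcal O(w^{1+1/32})$ gates. The same circuit works for all windows of this length in the array, because $\varphi_p$ depends only on $k-j$. If the state is not overloaded, the flagged windows of length $w$ cover at most
$$32r\cdot c_1nr^{-17/16}=4\kappa_{1/16}\,nr^{-1/16}\le\kappa_{1/16}Nw^{-1/16}$$
positions. Applying Theorem 2.3 with $\gamma=1/16$ to both arrays finishes the proof. ∎

Replacing $\mathbf S$ by $\tilde{\mathbf S}$ in (3.6), and including the near pairs, we obtain a circuit with $\mathcal O(K)$ gates.

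#### How large is the error?

Both the ideal and the actual circuit are block diagonal in $x,y$, so it suffices to bound the error for fixed $x,y$. The ideal state is then at all times a product over the tiles.

The factors before the three calls in (3.6) are listed in (1.1). Here $S$ is diagonal and $U$ is a phase. Thus, in each factor, every amplitude is at most twice as large in modulus as the corresponding amplitude of $|G\rangle$. Before each call, the tiles are therefore heavy independently. By (3.2), a tile of size $r$ is heavy with probability at most
$$4\sum_{m\ge q}\frac{\alpha^m}{2\,m!}\le4\alpha^q\le2^{-rq/2}\le2^{-r^{9/8}/2}.$$
There are at most $2^{2n/r}$ sets of tiles of size $r$. By the union bound, more than $c_1nr^{-17/16}$ of these tiles are heavy with probability at most
$$2^{2n/r}\;2^{-c_1nr^{1/16}/2}.\tag{3.7}$$
Choose $C$ such that also $c_1C^{1/16}\ge32$. Since $r\ge C\Lambda^{16}$, expression (3.7) is at most $2^{-8n\Lambda}\le2^{-16n}\varepsilon^8$. There are fewer than $n$ tile sizes, so the overloaded component of each of the three ideal states has norm at most $\varepsilon/6$.

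Replacing one call changes the corresponding ideal state by at most twice this norm. By the triangle inequality, the total error is at most $3\cdot2\cdot\varepsilon/6=\varepsilon$. This proves item 1) of the main result.

## 4 The quantum Fourier transform

Define $X|x\rangle=|x+1\bmod2^n\rangle$ and $Z|x\rangle=\omega^x|x\rangle$. The definition of $\mathcal F$ gives
$$\mathcal FX^a=Z^a\mathcal F,\qquad\mathcal FZ^a=X^{-a}\mathcal F.\tag{4.1}$$

### 4.1 Circuits with measurements

We combine the phase product with one-bit teleportation [Zhou, Leung, and Chuang, *Phys. Rev. A* **62**, 052316 (2000)] and the semiclassical Fourier measurement [Griffiths and Niu, *Phys. Rev. Lett.* **76**, 3228 (1996)]. As in the latter, a phase gate whose angle is set by earlier outcomes counts as one gate.

**Theorem 4.1 (QFT with feed-forward).** One call to $\mathcal P$, together with $\mathcal O(n)$ gates and $n$ single-qubit measurements, implements $\mathcal F$ exactly.

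*Proof.* Let the input be $|\psi\rangle=\sum_x\psi_x|x\rangle$. Append a register in the state $|+\rangle^{\otimes n}$ and apply $\mathcal P$. This gives $\sum_x\psi_x|x\rangle\otimes\mathcal F|x\rangle$. Now measure the first register in the basis
$$\mathcal F|a\rangle=\bigotimes_{l=1}^n\frac{|0\rangle+e^{2\pi\mathrm ia/2^l}|1\rangle}{\sqrt2}.$$
We do this for $l=1,\dots,n$ in turn. At step $l$ we know $a\bmod2^{l-1}$, and remove its contribution by one phase gate. A Hadamard gate and a measurement then give the next digit of $a$.

By (4.1), outcome $a$ leaves the second register in the state $\mathcal FZ^{-a}|\psi\rangle=X^a\mathcal F|\psi\rangle$. We subtract $a$, and swap the result into the first register. ∎

Replacing $\mathcal P$ by the circuit from Ch. 3 changes the state before the measurements by at most $\varepsilon$ in norm, and hence in trace distance. The later operations cannot increase the trace distance. This proves item 2).

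### 4.2 Circuits without measurements

**Definition 4.1.** For a circuit $V$, let $B=\langle0|V|0\rangle$ be the operator on $n$ qubits obtained by projecting its work qubits. The *overlap* of $V$ is $\tau=2^{-n}\mathrm{Tr}(\mathcal F^\dagger B)$. We write $A(n)$ for the least size of a measurement-free circuit with $|\tau|\ge1/2$.

A circuit with error $1/2$ has $|\tau-1|\le1/2$, so its size is at least $A(n)$.

The next theorem follows the randomization and amplification of Mosca and Zalka [arXiv:quant-ph/0301093], with a twirl as used by Kahanamoku-Meyer, Blue, Bergamaschi, Gidney, and Chuang [arXiv:2505.00701].

**Theorem 4.2 (Error reduction).** The QFT can be implemented with error $\varepsilon$ by $\mathcal O(K+A(n))$ gates, without measurements.

*Proof.* Let $V$ attain $A(n)$. Prepare two registers $a,a'$ in the state $|+\rangle^{\otimes n}$. Controlled on them, apply $Z^{a'}$ and $X^a$ to the data. Then apply $V$, followed by the controlled gates $Z^{-a}$ and $X^{a'}$. This takes two additions, one call to $\mathcal P$, and one call to $\mathcal P^\dagger$.

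Set $W=X^aZ^{a'}$. By (4.1), projecting all auxiliary qubits onto their initial state leaves the operator
$$4^{-n}\sum_{a,a'}X^{a'}Z^{-a}BW=\mathcal F\;4^{-n}\sum_{a,a'}W^\dagger(\mathcal F^\dagger B)W=\tau\mathcal F .$$
In the last step, the average over $a$ makes the diagonal entries equal, and the average over $a'$ removes all other entries.

Add a qubit in the state $|0\rangle$, and apply to it a gate whose upper left entry is $1/(2\tau)$. The projected operator becomes $\mathcal F/2$. Theorem 1.1 now implements $\mathcal F$ exactly, up to a known sign, with $\mathcal O(n+A(n))$ gates and six calls to $\mathcal P$ or $\mathcal P^\dagger$. We implement each call with error $\varepsilon/6$, using fresh work qubits. ∎

**Theorem 4.3 (Constant overlap).** We have $A(n)\le n\,2^{\mathcal O(\log^*n)}$, where $\log^*$ is the iterated logarithm.

*Proof.* Kahanamoku-Meyer et al. [arXiv:2505.00701, Theorem 3 and Algorithm 3] construct a unitary $V$ with
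$$2^{-n}\,\mathrm{Tr}\big((V-\mathcal F)^\dagger(V-\mathcal F)\big)\le\tfrac12,$$
that is, with $\mathrm{Re}\,\tau\ge3/4$. Up to reorderings of the qubits, it consists of three layers of QFTs or inverse QFTs on disjoint blocks of $\Theta(\log n)$ qubits. The $\mathcal O(1)$ incomplete blocks can be implemented exactly with $\mathcal O(\log^2n)$ gates.

Implement every other block by Theorem 4.2 with error $1/(12n)$. This changes $\tau$ by at most $1/4$. For a block of $l=\Theta(\log n)$ qubits, this error is $2^{-\mathcal O(l)}$, so the block costs $\mathcal O(l+A(l))$ gates.

Hence $\eta(n)=\max_{l\le n}(1+A(l)/l)$ satisfies $\eta(n)\le C'\eta(C'\log n)$ for a constant $C'$ and all large $n$. Iterating this inequality gives the claim. ∎

Theorems 4.2 and 4.3 prove item 3) of the main result.

**Remarks.**

1) Since $\mathcal F|0\dots0\rangle=|+\rangle^{\otimes n}$, a circuit with error at most $1/2$ must act on every qubit. Thus the gate count in item 2) is optimal for $2^{-cn}\le\varepsilon\le1/2$, with $c$ any constant.

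2) In the same range, Theorem 4.2 shows that the least size of a measurement-free circuit is $\Theta(n+A(n))$, independently of $\varepsilon$. In particular, it turns every measurement-free circuit of linear size and error $1/2$ into one of linear size and error $2^{-cn}$.

3) By the lower bound for the exact transform, the number of gates per qubit cannot remain bounded for all $n$ and $\varepsilon$. We do not know whether the growth $(\log\Lambda)^\beta$ is the best possible.
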